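\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\SOut}{\mathrm{SOut}}
\newcommand{\Homeo}{\mathrm{Homeo}}

\begin{document}

\title{Flat manifolds, the Frattini argument and the Zimmer program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ye characterized the finite groups acting effectively on a closed flat
manifold. He deduced that for $n\geq 3$ the groups $E_n(R)$,
$EU_{2n}(R,\Lambda)$, $\SAut(F_n)$ and $\SOut(F_n)$ have no nontrivial action
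by homeomorphisms on a closed flat manifold of dimension less than $n$. We
give short elementary proofs of both theorems. The first follows from two
averaging formulas. For the second, an induction based on Sylow's theorem at
the prime $3$ replaces the classification of finite simple groups, the tables
of finite rational matrix groups and the computer calculations on which the
original proof depends.
\end{abstract}

\section{Introduction}

Write a closed flat manifold as $M^r=\R^r/\pi$, where the fundamental group
$\pi$ acts by Euclidean isometries. By Bieberbach's first theorem
(cf.\ \cite{ch}), the translations in $\pi$ form a lattice $L\cong\Z^r$ in
$\R^r$, and taking linear parts gives an exact sequence
\begin{equation*}
1\rightarrow L\rightarrow\pi\rightarrow\Phi\rightarrow 1
\end{equation*}
with finite holonomy group $\Phi<\GL(L)$. The purpose of this article is to
give simple proofs of two theorems of Ye \cite{ye} on the symmetries of $M$.
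The first describes the finite ones.

\begin{theorem}[\cite{ye}, Theorem 1.2]
\label{finite}A finite group $G$ has an effective action on $M^r$ by
homeomorphisms if and only if there are a finite subgroup
$\Phi^*<\GL_r(\Z)$ and a commutative diagram with exact rows
\begin{equation*}
\begin{array}{ccccccccc}
1&\rightarrow&\Z^r&\rightarrow&G^*&\rightarrow&\Phi^*&\rightarrow&1\\
&&\alpha\downarrow&&f\downarrow&&\downarrow&&\\
1&\rightarrow&A&\rightarrow&G&\rightarrow&Q&\rightarrow&1
\end{array}
\end{equation*}
whose top row induces the standard action of $\Phi^*$ on $\Z^r$, such that
\begin{enumerate}
\item[(i)] $\Phi^*\rightarrow Q$ is onto, with kernel $\Phi$;
\item[(ii)] $\alpha$ is onto and $\ker f=\pi$.
\end{enumerate}
\end{theorem}

In such a diagram $A$ is automatically abelian and $\alpha$ is
$(\Phi^*,Q)$-equivariant. Thus $G$ has an abelian normal subgroup whose index
is at most the largest order of a finite subgroup of $\GL_r(\Z)$. This is the
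Jordan property of $\Homeo(M)$ (\cite{ye}, Corollary 1.7). Ye derives Theorem
\ref{finite} from the structure and realization theorems of Lee and Raymond
\cite{lr}. We prove it directly.

The second theorem belongs to the Zimmer program, which predicts that an
action of $\SL_n(\Z)$ $(n\geq3)$ on a compact connected manifold of dimension
less than $n-1$ has finite image (for topological actions, see the survey
\cite{survey}). The groups in the statement are recalled in Section
\ref{groups}. They include $E_n(\Z)=\SL_n(\Z)$.

\begin{theorem}[\cite{ye}, Theorem 1.5]
\label{zimmer}Let $n\geq3$ and let $M^r$ be a closed flat manifold with $r<n$.
Every homomorphism from $E_n(R)$, $EU_{2n}(R,\Lambda)$, $\SAut(F_n)$ or
$\SOut(F_n)$ to $\Homeo(M)$ is trivial.
\end{theorem}

For tori, the case of $\SL_n(\Z)$ is due to Weinberger \cite{we}, and that of
smooth actions of $\SAut(F_n)$ to Varghese \cite{va}. The case of $\SL_n(\Z)$
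with $r\leq5$ is in \cite{ye18}. The difficulty in general is that a
homeomorphism of $M$ acts on $L$ only up to an element of $\Phi$, so one has
to control \emph{quotients} of integral matrix groups. Ye does this by showing
that the alternating group $A_{n+1}$ $(n\geq4)$ is not a quotient of a finite
subgroup of $\GL_{n-1}(\Z)$. For $n\geq25$ he uses a bound of Collins
\cite{co}, which rests on the classification of finite simple groups. For
$4\leq n<25$ he searches the known lists of maximal finite rational matrix
groups with GAP, and $n=3$ is treated separately. We neither use nor reprove
this result on $A_{n+1}$. Its place is taken by the following.

\begin{theorem}
\label{alg}Let $n\geq3$, let $H<\GL_{n-1}(\Z)$ and let $\Phi$ be a finite
normal subgroup of $H$. Every homomorphism $\SAut(F_n)\rightarrow H/\Phi$ is
trivial.
\end{theorem}

The idea is that $\SAut(F_{n-2})$ commutes with an element of order three
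which normally generates $\SAut(F_n)$. By the Frattini argument, the
centralizer of an element of order three in $H/\Phi$ comes from the normalizer
of a nontrivial $3$-subgroup of $H$. Such a normalizer is built from smaller
matrix groups, so induction applies. Nothing about $\Phi$ is needed except
that it is finite.

The descent from $n$ to $n-2$ through the centralizer of a torsion element is
borrowed from Bridson and Vogtmann \cite{bv}, who apply it to fixed sets of
involutions on spheres and acyclic manifolds. The Frattini argument is a
standard tool for quotients of linear groups (cf.\ Feit and Tits \cite{ft}).
Theorem \ref{alg} could also be deduced, by reduction modulo $2$, from the
much stronger theorem of Baumeister, Kielak and Pierro \cite{bkp} that
$\SL_n(\Z/2)$ is the smallest nontrivial quotient of $\SAut(F_n)$ (see also
Kolay \cite{ko}). We do not use that theorem. Apart from textbook group theory
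and the degree of a proper map, we need only Bieberbach's first theorem,
Nielsen's generators of $\SAut(F_n)$, and Minkowski's lemma \cite{mi} that the
kernel of $\GL_r(\Z)\rightarrow\GL_r(\F_3)$ is torsion-free.

Section \ref{flat} proves Theorem \ref{finite}. Section \ref{groups} finds
normal generators for the groups in Theorem \ref{zimmer}. Theorems \ref{alg}
and \ref{zimmer} are proved in Sections \ref{quot} and \ref{last}.

\section{Finite symmetries of flat manifolds\label{flat}}

The lattice $L$ is characteristic in $\pi$, since it consists of the elements
whose centralizers have finite index. Hence any group $\Gamma$ containing
$\pi$ as a normal subgroup acts on $L$ by conjugation. Denote this action by
\begin{equation*}
D:\Gamma\rightarrow\GL(L)<\GL_r(\R).
\end{equation*}
For $x\in\pi$, the matrix $D(x)$ is the linear part of $x$, so $D(\pi)=\Phi$.

The first lemma is a special case of Newman's theorem \cite{ne}. We include a
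proof by the classical degree method (cf.\ Dress \cite{dr}).

\begin{lemma}
\label{newman}A homeomorphism $g$ of $\R^r$ which has finite order and
commutes with $L$ is the identity.
\end{lemma}

\begin{proof}
Otherwise we may assume that $g$ has prime order $p$. Put
\begin{equation*}
h(v)=\frac1p\sum_{i=0}^{p-1}g^i(v).
\end{equation*}
The functions $g(v)-v$ and $h(v)-v$ are $L$-periodic, hence bounded. So $g$
and $h$ are properly homotopic to the identity and have degree one. Choose an
open ball $B$ containing no fixed point of $g$. Since $h$ fixes every fixed
point of $g$, the open set $U=h^{-1}(B)$ contains none either. As $hg=h$, the
group $\langle g\rangle$ acts on $U$, freely and preserving orientation. The
proper map $h:U\rightarrow B$ has degree one, but it factors through the
$p$-sheeted covering $U\rightarrow U/\langle g\rangle$ of oriented manifolds.
Its degree is therefore divisible by $p$, a contradiction.
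\end{proof}

The second lemma is a form of the averaging familiar from the proofs of
Bieberbach's theorems (cf.\ \cite{ch,lr}).

\begin{lemma}
\label{affine}Let $\Gamma$ contain $\pi$ as a normal subgroup of finite index.
The inclusion of $\pi$ in the affine group extends to a homomorphism
$\theta:\Gamma\rightarrow\mathrm{Aff}(\R^r)$ with linear part $D$. Its kernel
is finite and centralizes $L$.
\end{lemma}

\begin{proof}
Choose $u:\Gamma\rightarrow\R^r$ with $u(x\gamma)=x(u(\gamma))$ for $x\in\pi$
and $\gamma\in\Gamma$, by prescribing it arbitrarily on coset representatives.
For $g\in\Gamma$, the vector $u(g\gamma)-D(g)u(\gamma)$ depends only on the
coset $L\gamma$. Let $b(g)$ be its average over the finite group $\Gamma/L$.
Averaging the identity
\begin{equation*}
u(gh\gamma)-D(gh)u(\gamma)=\bigl(u(gh\gamma)-D(g)u(h\gamma)\bigr)
+D(g)\bigl(u(h\gamma)-D(h)u(\gamma)\bigr)
\end{equation*}
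gives $b(gh)=b(g)+D(g)b(h)$. Thus $\theta(g)(v)=D(g)v+b(g)$ defines a
homomorphism. For $x\in\pi$, each vector being averaged equals $x(0)$, so
$\theta(x)=x$. Finally, $\ker\theta$ meets $\pi$ trivially and lies in
$\ker D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $G<\Homeo(M)$ be finite. Let $G^*$ be the group of all lifts of its
elements to $\R^r$, and $f:G^*\rightarrow G$ the projection, with kernel
$\pi$. By Lemmas \ref{newman} and \ref{affine}, $\theta$ embeds $G^*$ in
$\mathrm{Aff}(\R^r)$. It identifies $L^*=\ker D$ with a group of translations
containing $L$ with finite index, that is, with a lattice. Hence
$L^*\cong\Z^r$, and the finite group $\Phi^*=D(G^*)\cong G^*/L^*$ acts
faithfully on it. The required diagram is obtained by taking
\begin{equation}
A=f(L^*),\qquad Q=G/A\cong G^*/\pi L^*\cong D(G^*)/\Phi. \label{AQ}
\end{equation}

Conversely, suppose that the diagram is given. Then $f$ is onto, and Lemma
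\ref{affine} applies to $G^*$. An element $g\in\ker\theta$ centralizes the
finite-index subgroup $L\cap\Z^r$ of $\Z^r$, so its image in
$\Phi^*<\GL_r(\Z)$ is trivial. Thus $g\in\Z^r$, and $g=1$ because it has
finite order. Therefore $G^*$ acts effectively on $\R^r$, extending the action
of $\pi$. The induced action of $G=G^*/\pi$ on $M$ is effective, since the
only lifts of the identity of $M$ are the elements of $\pi$.
\end{proof}

\section{Groups normally generated by an element of order three\label{groups}}

\subsection{Automorphisms of free groups}

Let $F_n$ be free on $a_1,\ldots,a_n$, with $n\geq3$. We write
$G_n=\SAut(F_n)$ for the preimage of $\SL_n(\Z)$ in $\mathrm{Aut}(F_n)$. Its
quotient by the inner automorphisms is $\SOut(F_n)$. In formulas for
automorphisms, the generators not mentioned are fixed. The Nielsen
automorphisms $a_i\mapsto a_ia_j$ and $a_i\mapsto a_ja_i$ $(i\neq j)$ generate
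$G_n$ (cf.\ \cite{ge}). They are all conjugate in $G_n$ by signed permutations
of the basis, so each of them normally generates $G_n$.

Define $t,s\in G_n$ by
\begin{equation*}
t:(a_1,a_2)\mapsto(a_2,(a_1a_2)^{-1}),\qquad
s:(a_1,a_2,a_3)\mapsto(a_2^{-1},a_1^{-1},a_3^{-1}).
\end{equation*}
Then $t^3=s^2=1$ and $sts=t^{-1}$. Hence $\langle s,t\rangle$ has order six
and $t=sts^{-1}t^{-1}$. The next lemma is a variant of the results in
\cite{bv}, Section 3.

\begin{lemma}
\label{normal}The element $t$ normally generates $G_n$. In particular, $G_n$
is perfect. The group $G_4$ is also normally generated by an element of order
five.
\end{lemma}

\begin{proof}
Let $g\in G_n$ fix $a_n$, preserve $F_{n-1}$ and send $a_1$ to $a_2$. We show
that a homomorphism $\rho$ on $G_n$ with $\rho(g)=1$ is trivial. For
$w\in F_{n-1}$, let $R_w$ be the automorphism $a_n\mapsto a_nw$. Since
$gR_{a_1}g^{-1}=R_{a_2}$, we have $\rho(R_{a_1})=\rho(R_{a_2})$. Conjugating
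this equation by $a_1\mapsto a_1a_2$ gives
$\rho(R_{a_1}R_{a_2})=\rho(R_{a_2})$. So $\rho$ kills the Nielsen automorphism
$R_{a_1}$ and is trivial.

This applies to $g=t$, which is a commutator. For the last claim, view $F_4$
as the fundamental group of the graph with two vertices joined by edges
$e_0,\ldots,e_4$, with $a_i=e_ie_0^{-1}$. Permuting the edges embeds the
simple group $A_5$ in $G_4$. The normal closure of a $5$-cycle contains the
$3$-cycle $(e_1\,e_2\,e_3)$, which we can take as $g$.
\end{proof}

\subsection{Elementary linear and unitary groups}

Let $R$ be an associative ring with identity and let $E_{ij}$ be the matrix
units. The group $E_n(R)$ is generated by the matrices $e_{ij}(x)=I+xE_{ij}$
with $i\neq j$ and $x\in R$. For a form ring $(R,\Lambda)$ with
anti-automorphism $*$ and symmetry $\varepsilon$ (see \cite{ho}, or \cite{ye},
Section 5.3), let $\Lambda_n$ be the additive group of matrices $(b_{ij})$
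with $b_{ij}=-b_{ji}^*\varepsilon$ and $b_{ii}\in\Lambda$. The group
$EU_{2n}(R,\Lambda)$, also written $EU_n(R,\Lambda)$ in \cite{ye}, is
generated by
\begin{equation*}
\begin{pmatrix}g&0\\0&(g^{-1})^*\end{pmatrix},\qquad
Y(B)=\begin{pmatrix}I&0\\B&I\end{pmatrix},\qquad
\begin{pmatrix}I&C\\0&I\end{pmatrix},
\end{equation*}
where $g\in E_n(R)$ and $B,C^*\in\Lambda_n$. There are natural homomorphisms
\begin{equation*}
G_n\twoheadrightarrow\SL_n(\Z)\rightarrow E_n(R)\rightarrow EU_{2n}(R,\Lambda).
\end{equation*}
The following is a standard consequence of the commutator relations.

\begin{lemma}
\label{matrix}For $n\geq3$, the image of $G_n$ normally generates both
$E_n(R)$ and $EU_{2n}(R,\Lambda)$.
\end{lemma}

\begin{proof}
Let $i,j,k$ be distinct. For $E_n(R)$, use
$e_{ij}(x)=[e_{ik}(1),e_{kj}(x)]$. It follows that the normal closure $K$ of
the image of $G_n$ in $EU_{2n}(R,\Lambda)$ contains the block diagonal
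generators. Taking a commutator, we see that $K$ contains $Y(g^*Bg-B)$ for
$g=e_{ki}(1)$ and all $B\in\Lambda_n$. The map $B\mapsto g^*Bg-B$ sends
\begin{equation*}
xE_{kj}+yE_{jk}\mapsto xE_{ij}+yE_{ji},\qquad
aE_{kk}\mapsto aE_{ii}+a(E_{ik}+E_{ki}).
\end{equation*}
As the indices and entries vary, these images generate $\Lambda_n$. So $K$
contains every $Y(B)$. The same calculation applies to the upper triangular
generators.
\end{proof}

\section{Quotients of integral matrix groups\label{quot}}

For $n\geq3$, call a group $X$ \emph{$n$-small} if every homomorphism
$G_n\rightarrow H/\Phi$ is trivial, whenever $H<X$ and $\Phi$ is a finite
normal subgroup of $H$. Theorem \ref{alg} says that $\GL_{n-1}(\Z)$ is
$n$-small.

\begin{lemma}
\label{closure}Subgroups and extensions of $n$-small groups are $n$-small.
Solvable groups and torsion-free groups are $n$-small. A group without
elements of order five is $4$-small.
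\end{lemma}

\begin{proof}
The claim on subgroups is clear. Suppose that $K\trianglelefteq X$ and $X/K$
are $n$-small, and let $\rho:G_n\rightarrow H/\Phi$ be as in the definition.
The induced map to $H/(H\cap K)\Phi$ is trivial since $X/K$ is $n$-small. So
$\rho$ takes values in $(H\cap K)\Phi/\Phi\cong(H\cap K)/(\Phi\cap K)$, and is
trivial since $K$ is $n$-small. The other claims follow from Lemma
\ref{normal}, because if $H/\Phi$ has an element of prime order $p$, then so
does $H$ by Cauchy's theorem.
\end{proof}

The key step is the following.

\begin{lemma}
\label{frattini}Let $n\geq5$. Suppose that the normalizer $N_X(Z)$ is
$(n-2)$-small for every subgroup $Z\cong(\Z/3)^k$ of $X$ with $k\geq1$. Then
$X$ is $n$-small.
\end{lemma}

\begin{proof}
Suppose that $\rho:G_n\rightarrow H/\Phi$ is nontrivial. By Lemma
\ref{normal}, $\rho(t)$ has order three. Let $T\trianglelefteq C$ be the
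preimages in $H$ of $\langle\rho(t)\rangle$ and of its centralizer. Let $P$ be
a Sylow $3$-subgroup of the finite group $T$. Then $P\neq1$ and $T=\Phi P$.
Every $C$-conjugate of $P$ is a $T$-conjugate by Sylow's theorem, so
\begin{equation*}
C=TN_C(P)=\Phi N_C(P).
\end{equation*}
Thus $C/\Phi$ is a quotient of $N_C(P)$ by a finite group. The group $N_C(P)$
is $(n-2)$-small, since it normalizes the nontrivial group of central elements
$z$ of $P$ with $z^3=1$.

The copy of $G_{n-2}$ on the letters $a_3,\ldots,a_n$ commutes with $t$. So
$\rho$ maps it into $C/\Phi$, and therefore kills it. Since it contains a
Nielsen automorphism, $\rho$ is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Put $m=\lceil n/2\rceil$. We prove by induction on $n$ that
\begin{equation*}
\GL_m(\F_3)\quad\text{and}\quad\GL_{n-1}(\Z)\quad\text{are $n$-small},
\end{equation*}
using Lemma \ref{closure} throughout. The group $\GL_2(\F_3)$ is solvable, and
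the kernel of $\GL_2(\Z)\rightarrow\GL_2(\F_3)$ is torsion-free. The group
$\GL_3(\Z)$ has no element of order five, as the fifth cyclotomic polynomial
has degree four. This settles $n=3$ and $n=4$.

Let $n\geq5$. By induction, $\GL_{m-1}(\F_3)$ and $\GL_{n-3}(\Z)$ are
$(n-2)$-small. We check the hypothesis of Lemma \ref{frattini} for a
nontrivial subgroup $Z\cong(\Z/3)^k$ of $X$.

\medskip\noindent\emph{Case (i): $X=\GL_m(\F_3)$.}
The fixed space $W$ of the $3$-group $Z$ is a nonzero proper subspace of
$\F_3^m$, and $N_X(Z)$ preserves it. So $N_X(Z)$ maps to
$\GL(W)\times\GL(\F_3^m/W)$ with abelian kernel. Both factors embed in
$\GL_{m-1}(\F_3)$, and hence $N_X(Z)$ is $(n-2)$-small.

\medskip\noindent\emph{Case (ii): $X=\GL_{n-1}(\Z)$.}
The nontrivial characters of $Z$ occurring in $\mathbb{C}^{n-1}$ generate its
character group and come in pairs $\chi\neq\chi^{-1}$. Therefore
$k\leq\lfloor(n-1)/2\rfloor=m-1$, and $N_X(Z)/C_X(Z)<\GL_k(\F_3)$ is
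$(n-2)$-small. It remains to prove the same for the centralizer $C_X(z)$ of
one element $1\neq z\in Z$, since this contains $C_X(Z)$.

The subgroup $\ker(z-1)\oplus\ker(z^2+z+1)$ has finite index in $\Z^{n-1}$.
The second summand is a torsion-free module over the principal ideal domain
$\Z[\omega]$, where $\omega$ is a primitive cube root of unity acting as $z$.
It is therefore free, of some rank $d$ with $2\leq2d\leq n-1$. Restriction to
the two summands gives an embedding
\begin{equation*}
C_X(z)\hookrightarrow\GL_{n-1-2d}(\Z)\times\GL_d(\Z[\omega]).
\end{equation*}
The first factor embeds in $\GL_{n-3}(\Z)$. For the second, reduce modulo $3$
and then modulo $1-\omega$:
\begin{equation*}
\GL_d(\Z[\omega])\rightarrow\GL_d(\Z[\omega]/3)\rightarrow\GL_d(\F_3).
\end{equation*}
The first map has torsion-free kernel, by Minkowski's lemma in
$\GL_{2d}(\Z)$. The second has abelian kernel, because
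$(1-\omega)^2=-3\omega$. As $d\leq m-1$, the group $\GL_d(\Z[\omega])$ is
$(n-2)$-small, and so is $C_X(z)$.
\end{proof}

\section{Proof of Theorem \protect\ref{zimmer}\label{last}}

\begin{proof}
Since $\SOut(F_n)$ is a quotient of $G_n$, Lemma \ref{matrix} shows that it is
enough to consider a homomorphism $\rho:G_n\rightarrow\Homeo(M)$. Let $\Gamma$
be the group of all lifts to $\R^r$ of homeomorphisms of $M$. As
$D(\Gamma)<\GL(L)\cong\GL_r(\Z)$ and $r<n$, the composite
\begin{equation*}
G_n\overset{\rho}{\rightarrow}\Homeo(M)=\Gamma/\pi\rightarrow D(\Gamma)/\Phi
\end{equation*}
is trivial by Theorem \ref{alg}. In particular, the finite group
$G=\rho(\langle s,t\rangle)$ satisfies $D(G^*)=\Phi$. By (\ref{AQ}), $G=A$ is
abelian. Hence $\rho$ kills $t=sts^{-1}t^{-1}$, and $\rho$ is trivial by Lemma
\ref{normal}.
\end{proof}

\end{document}
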